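\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,bm}

\begin{document}

\begin{frontmatter}
\title{Finite-size effects in photon-photon interactions at the LHC: the complete
proton flux and a unitarity bound on the survival factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exclusive reaction $p+p\rightarrow p+p+X$ turns the LHC into a photon-photon
collider. Its cross section is reduced by a survival factor $S^2$, which reflects the
finite size of the protons. Current calculations of $S^2$ in impact parameter space
omit or approximate the helicity flip of the proton, and they rely on a model of the
proton-proton interaction profile. In this paper, we first derive the spatial
distribution of equivalent photons with the Dirac and Pauli form factors, the proton
recoil and the photon polarization all included. We then prove a lower bound on $S^2$,
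in closed form, which holds for every profile with a given inelastic cross section.
At $13$ TeV and for dipole form factors, it reads $1-S^2\le(6.3+2.9|\eta|)/(L_1L_2)$,
where $L_{1,2}$ are the logarithmic factors of the two photon fluxes and $\eta$ is the
linear polarization asymmetry of $\gamma\gamma\rightarrow X$. As a consequence, no
profile can account for more than about half of the deficit observed by ATLAS in
exclusive muon pair production.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A fast proton is accompanied by a flux of quasi-real photons. When two such photons
fuse and both protons stay intact, a system $X$ is produced with no other activity in
the event. These reactions, $pp(\gamma\gamma)\rightarrow ppX$, are used at the LHC to
test electroweak couplings, which requires a good control of their absolute rates.

The starting point is the equivalent photon approximation (EPA) \cite{Budnev}. If the
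strong interaction between the protons is ignored, then
\begin{equation}
\sigma_0=\frac{\alpha^2}{\pi^2}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,
L(x_1)L(x_2)\,\hat\sigma_{\gamma\gamma\rightarrow X},
\label{epa}
\end{equation}
where $x_{1,2}$ are the energy fractions of the photons, $W^2=x_1x_2s$ is the squared
mass of $X$, and
\begin{equation}
L(x)=\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}
\left[(1-x)\Big(1-\frac{Q_0^2}{Q^2}\Big)(F_1^2+\tau F_2^2)+\frac{x^2}{2}G_M^2\right].
\label{flux}
\end{equation}
Here $m$ is the proton mass, $Q_0^2=x^2m^2/(1-x)$, $\tau=Q^2/4m^2$, $F_1$ and $F_2$ are
the Dirac and Pauli form factors, and $G_M=F_1+F_2$.

Protons that pass close to each other are likely to break up. This effect is described
in impact parameter space, as was first done for heavy ions \cite{Baur,Cahn,Vidovic}.
Early estimates for protons can be found in \cite{KMOR,KMR}. Dyndal and Schoeffel
\cite{DS} computed the corresponding survival factor over the whole LHC mass range,
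with a Gaussian elastic amplitude \cite{FHSW} and the condition that the photons meet
outside both protons. It was later shown that this condition should be dropped when $X$
does not interact strongly \cite{HKR,Godunov}. Survival factors are now available in
{\sc SuperChic} \cite{SC,HKR}, gamma-UPC \cite{gUPC}, libepa \cite{libepa} and
{\sc Sherpa} \cite{Sherpa}. Two questions have remained open.

The first concerns the photon distribution. In \cite{DS}, and for the dominant term in
\cite{HKR}, one takes the Fourier transform of the square root of a spin-summed flux.
This is an approximation, because the sum over spins must be done after the transform.
In \cite{Godunov,gUPC,libepa,Sherpa}, a single form factor is kept. Helicity-flip
amplitudes have been included in momentum space calculations \cite{KMR,SS,LS}. However,
the authors of \cite{libepa} point out that the spatial counterpart of the complete
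proton spectrum has not been derived.

The second concerns the strong interaction. Leading-order predictions for exclusive
muon pairs lie above the ATLAS data \cite{ATLAS7,ATLAS13}. Harland-Lang, Khoze and
Ryskin \cite{HKR} varied their model numerically and found that only extreme variations
remove the difference. They argued that the short range of the strong force sets a
lower bound on the survival factor. To our knowledge, no bound covering all interaction
profiles has been established.

The purpose of this paper is to answer both questions. In section 2, we derive the
complete photon distribution and show that it cannot be concentrated in a small area.
In section 3, we turn this property into a bound on the survival factor and compare it
with existing predictions and measurements. All our numbers are evaluations of closed
formulas, and no simulation is involved.

\section{Impact parameter dependent equivalent photon method with proton spin}

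We consider a proton with $p^+=1$, no transverse momentum and helicity $\lambda/2$,
where $\lambda=\pm1$. It emits a photon with $q^+=x$ and transverse momentum $\vec k$,
so that $Q^2=(k^2+x^2m^2)/(1-x)$. The current is
\[
J^\mu=\bar u'\Big[G_M\gamma^\mu-F_2\frac{(p+p')^\mu}{2m}\Big]u .
\]
By gauge invariance, we may subtract $q^\mu J^+/x$ from $J^\mu$. The EPA keeps the
transverse part of what remains. Including the propagator and the phase space of the
outgoing proton, the emission amplitude is therefore the transverse vector
\begin{equation}
\Psi^i=\frac{\sqrt{1-x}\,(k^iJ^+-xJ^i)}{2(k^2+x^2m^2)} .
\end{equation}
Let $\vec e=(1,i\lambda)$. The light-front spinor products \cite{LB} are
\[
\sqrt{1-x}\;\bar u'\{\gamma^+,\gamma^i,1\}u=
\begin{cases}
\{2(1-x),\ -k^i+i\lambda\epsilon^{ij}k^j,\ (2-x)m\} & \text{(no flip)},\\
\{0,\ \lambda xm\,e^i,\ \lambda\,\vec k\cdot\vec e\,\} & \text{(flip)}.
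\end{cases}
\]
We insert them, and use $2\vec k=(\vec k\cdot\vec e^{\,*})\vec e+(\vec k\cdot\vec e)\vec e^{\,*}$
and $\epsilon^{ij}e^j=i\lambda e^i$. With $\phi$ the azimuth of $\vec k$, this gives
\begin{equation}
\begin{split}
\vec\Psi_{\rm no\,flip}&=\tfrac12\big[\psi_+e^{-i\lambda\phi}\,\vec e
+\psi_-e^{i\lambda\phi}\,\vec e^{\,*}\big],\\
\vec\Psi_{\rm flip}&=-\tfrac{\lambda}{2}\big[\psi_0\,\vec e
+\psi_2e^{2i\lambda\phi}\,\vec e^{\,*}\big],
\end{split}
\label{amp}
\end{equation}
where
\begin{equation}
\begin{aligned}
\psi_+&=\frac{k\,(F_1+xF_2/2)}{k^2+x^2m^2}, &
\psi_-&=\frac{k\,[(1-x)F_1-xF_2/2]}{k^2+x^2m^2},\\
\psi_0&=\frac{x^2mG_M+k^2F_2/2m}{k^2+x^2m^2}, &
\psi_2&=\frac{k^2F_2/2m}{k^2+x^2m^2}.
\end{aligned}
\end{equation}
Expanding the squares, we find
\begin{equation}
\tfrac12(\psi_+^2+\psi_-^2+\psi_0^2+\psi_2^2)=
\frac{(1-x)k^2(F_1^2+\tau F_2^2)}{(k^2+x^2m^2)^2}+\frac{x^2G_M^2}{2(k^2+x^2m^2)} .
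\label{check}
\end{equation}
The integral of (\ref{check}) over $k^2$ is exactly $L(x)$. As a second check,
$\psi_+\psi_-+\psi_0\psi_2$ equals the first term on the right-hand side, which is the
known linearly polarized part of the flux in momentum space \cite{Budnev,Chang}.

We now apply the transform $\int d^2k\,e^{i\vec k\cdot\vec b}/2\pi$ to each amplitude.
Here $\vec b$ is the transverse distance from the outgoing proton to the production
point. A factor $e^{il\phi}$ produces $i^{|l|}J_{|l|}(kb)$, so that we need
\begin{equation}
A_\pm=\int_0^\infty\! k\,dk\,J_1(kb)\,\psi_\pm,\qquad
A_l=\int_0^\infty\! k\,dk\,J_l(kb)\,\psi_l\quad(l=0,2).
\end{equation}
Let $\hat b$ and $\hat\phi$ be the radial and azimuthal unit vectors. Up to overall
phases, the two amplitudes (\ref{amp}) become
\[
\tfrac12\big[(A_++A_-)\hat b+i\lambda(A_+-A_-)\hat\phi\big],\qquad
\tfrac12\big[(A_0-A_2)\hat b+i\lambda(A_0+A_2)\hat\phi\big].
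\]
After averaging over $\lambda$, the photon density matrix is diagonal in this basis,
with entries
\begin{equation}
n_r=\frac{(A_++A_-)^2+(A_0-A_2)^2}{4},\qquad
n_\phi=\frac{(A_+-A_-)^2+(A_0+A_2)^2}{4}.
\label{diag}
\end{equation}
The total density $n=n_r+n_\phi$ and its linearly polarized part $h=n_r-n_\phi$ are
\begin{equation}
n(x,b)=\tfrac12(A_+^2+A_-^2+A_0^2+A_2^2),\qquad h(x,b)=A_+A_--A_0A_2 .
\label{nb}
\end{equation}
The number of photons per unit $x$ and unit area is $\alpha\,n/(\pi^2x)$. By Parseval's
theorem, $\int d^2b\,n=\pi L(x)$ for every $x$. Equation (\ref{nb}) is thus the spatial
counterpart of the complete spectrum (\ref{flux}), for arbitrary form factors.

It differs qualitatively from a single $J_1$ transform, which vanishes at $b=0$ and is
fully polarized along $\hat b$. The helicity flip fills the center of the distribution
with unpolarized photons. Indeed, $h(x,0)=0$, while
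$n(x,0)\rightarrow(\int_0^\infty F_2\,dQ^2)^2/32m^2$ at small $x$.

For numerical values we use the dipole form factors
$G_E=F_1-\tau F_2=G_M/\mu=(1+Q^2/\Lambda^2)^{-2}$, with $\mu=2.793$ and
$\Lambda^2=0.71$ GeV$^2$. The transforms can then be done explicitly. We define
$V_j(b)=\int k\,dk\,J_0(kb)F_j/(k^2+x^2m^2)$ and denote $\partial/\partial b$ by a
prime. Then
\begin{equation}
\begin{aligned}
A_+&=-V_1'-\tfrac x2V_2', & A_-&=-(1-x)V_1'+\tfrac x2V_2',\\
A_0&=x^2m(V_1+V_2)-\frac{V_2''+V_2'/b}{2m}, & A_2&=\frac{V_2''-V_2'/b}{2m}.
\end{aligned}
\end{equation}
With $v=4m^2/\Lambda^2$, partial fractions in $Q^2$ give
\begin{equation}
\begin{gathered}
V_1=\frac{v-\mu}{v-1}V_D+\frac{\mu-1}{(v-1)^2}\,(vV_\Lambda-V_{2m}),\qquad
V_2=\mu V_D-V_1,\\
V_D=V_\Lambda-\frac{(1-x)\Lambda^2b}{2k_\Lambda}K_1(k_\Lambda b),
\end{gathered}
\end{equation}
where $V_\omega=K_0(xmb)-K_0(k_\omega b)$ and $k_\omega^2=x^2m^2+(1-x)\omega^2$ for
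$\omega=\Lambda,\,2m$.

The next step is to determine how many photons can lie in a region of given area. For
this we assume that the Dirac form factor is a positive superposition of Gaussians,
\begin{equation}
F_1(Q^2)=\int_0^\infty e^{-tQ^2}dM(t),
\label{gauss}
\end{equation}
where $M$ increases from $0$ to $1$ and has a finite first moment. No such assumption
is needed for $F_2$. The dipole parametrization has this property. Indeed, its $F_1$ is
the product of $(1+\tau)^{-1}$, $(1+Q^2/\Lambda^2)^{-1}$ and
$\mu/v+(1-\mu/v)(1+Q^2/\Lambda^2)^{-1}$, each of which is of the form (\ref{gauss})
since $\mu<v$.

We separate the field of the Dirac charge, $E=-V_1'=(A_++A_-)/(2-x)$, by writing
\begin{equation}
n=(1-x)E^2+\tilde n,\qquad h=(1-x)E^2+\tilde h .
\label{split}
\end{equation}
Equation (\ref{diag}) gives $n_r\ge(1-x/2)^2E^2\ge(1-x)E^2$, so that
$|\tilde h|\le\tilde n$. From (\ref{flux}) and Parseval's theorem,
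\begin{equation}
\begin{gathered}
\frac1\pi\int d^2b\,\tilde n\le(1-x)\rho+\zeta(x),\\
\rho=\int_0^\infty\frac{F_2^2}{4m^2}\,dQ^2,\qquad
\zeta(x)=\frac{x^2}{2}\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}G_M^2 .
\end{gathered}
\label{rest}
\end{equation}
It remains to study $E$. Equation (\ref{gauss}) implies
\[
\frac{F_1}{k^2+x^2m^2}=\int_0^\infty dt\,e^{-t(k^2+x^2m^2)}M\big((1-x)t\big).
\]
The Gaussian integral over $k$ then gives
\begin{equation}
bE=\int_0^\infty dp\,e^{-p}\;e^{-x^2m^2t}\,M\big((1-x)t\big),\qquad t=\frac{b^2}{4p}.
\label{Erep}
\end{equation}
This is the average, with weight $e^{-p}$, of an increasing function of $p$ times a
decreasing one. By Chebyshev's integral inequality, it is at most the product of the
two averages. In terms of $u=(1-x)b^2$,
\begin{equation}
0\le bE\le H(xmb)\,q(u),\qquad q(u)=\int(1-e^{-u/4t})\,dM(t),
\label{cheb}
\end{equation}
with $H(z)=zK_1(z)$. The function $q\in[0,1]$ is the Dirac charge inside a disc of
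radius $\sqrt u$.

We also have $H\le\bar H=(1+4z^2/3)^{-1/2}$. To see this, note that $H''-H'/z=H$, while
\[
\bar H''-\bar H'/z=\frac{4\,(4z^2/3)}{(1+4z^2/3)^2}\,\bar H\le\bar H .
\]
The difference $H-\bar H$ vanishes at $0$ and at infinity. At a positive maximum its
second derivative would be positive, which is impossible. Since $x^2m^2b^2=Q_0^2u$, we
obtain
\begin{equation}
\frac{E^2\,d^2b}{\pi}\le q(u)^2g(u)\,du,\qquad
g(u)=\frac1u-\frac1{u+u_0},\qquad u_0=\frac{3}{4Q_0^2}.
\label{maj}
\end{equation}

Only two lengths associated with $q$ will matter. The first is defined by
\begin{equation}
c^2=\int_0^\infty(1-q^2)\,du=-8\frac{dF_1}{dQ^2}\Big|_{0}
-4\int_0^\infty\Big(\frac{dF_1}{dQ^2}\Big)^2dQ^2 .
\label{cdef}
\end{equation}
Both expressions equal $8\langle t\rangle-4\langle tt'/(t+t')\rangle$, where $t$ and
$t'$ are averaged independently with $dM$. The second length, $a$, is fixed by the flux
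at small $x$,
\begin{equation}
L(x)=\ln\frac{4e^{-2\gamma_E-1}}{a^2m^2x^2}+o(1).
\label{adef}
\end{equation}
Inserting (\ref{gauss}) in (\ref{flux}) gives
$\ln a^2=\langle\ln4(t+t')\rangle-\gamma_E-\rho$. The same average appears when $q^2/u$
is integrated, so that
\begin{equation}
\int_0^{U}q^2\,\frac{du}{u}=\ln\frac{U}{a^2}-\rho+o(1),\qquad U\rightarrow\infty .
\label{qint}
\end{equation}
For the dipole form factors these are integrals of rational functions, with values
\begin{equation}
a^2=7.29\ {\rm GeV}^{-2},\quad c^2=14.96\ {\rm GeV}^{-2},\quad\rho=0.185,\quad
w\equiv\ln\frac{c^2}{a^2}=0.718 .
\label{const}
\end{equation}

We use the following elementary fact, known as the bathtub principle \cite{LL}. If
$0\le\theta\le1$, $\int\theta\,du\le U$ and $f\ge0$ is decreasing, then
$\int\theta f\,du\le\int_0^Uf\,du$, and likewise
$\int(1-\theta)f\,du\ge\int_U^\infty f\,du$. Applied to $\theta=1-q^2$ and
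$f=1/(u+u_0)$, together with (\ref{qint}), it gives
\[
\int_0^\infty q^2g\,du=\ln\frac{u_0}{a^2}-\rho+\int_0^\infty\frac{1-q^2}{u+u_0}\,du
\le\ln\frac{u_0+c^2}{a^2}-\rho .
\]
Now let $\chi(\vec b)$ be any weight with $0\le\chi\le1$ and
$\int\chi\,d^2b\le\pi r^2$, and let $\bar\chi(u)$ be its azimuthal average. The function
$\theta=1-q^2(1-\bar\chi)$ lies in $[0,1]$, and its integral is at most
$u_1=c^2+(1-x)r^2$. Therefore
\[
\int_0^\infty q^2(1-\bar\chi)\,g\,du\ge\int_{u_1}^\infty g\,du=\ln\frac{u_1+u_0}{u_1}.
\]
Subtracting the last two inequalities and using (\ref{maj}), we find
\begin{equation}
\frac1\pi\int\chi E^2d^2b\le w-\rho+\ell_x(r),\qquad
\ell_x(r)=\ln\frac{1+r^2/c_x^2}{1+r^2/d_x^2},
\label{concE}
\end{equation}
where $c_x^2=c^2/(1-x)$ and $d_x^2=c_x^2+3/(4x^2m^2)$. The case $r=0$ shows that
$w\ge\rho\ge0$. Finally we add (\ref{rest}), and set $w_x=(1-x)w+\zeta(x)$. The result is
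\begin{equation}
\begin{gathered}
\int\chi\,n\,d^2b\le\int_{b<r}\nu_x\,d^2b,\\
\nu_x=\pi w_x\,\delta^2(\vec b)
+(1-x)\Big[\frac1{b^2+c_x^2}-\frac1{b^2+d_x^2}\Big].
\end{gathered}
\label{conc}
\end{equation}
In words, a region of any shape contains no more photons than the centered disc of the
same area does for the radially decreasing distribution $\nu_x$.

\section{Results}

We describe absorption as in \cite{KMR,HKR}. The production amplitude is multiplied by
the elastic proton-proton $S$-matrix element $S_{el}(|\vec b_1-\vec b_2|)$, taken to be
independent of spin. The probability of an inelastic collision, $G=1-|S_{el}|^2$, obeys
\begin{equation}
0\le G\le1,\qquad\int G\,d^2b=\sigma_{inel}\equiv\pi R^2 .
\label{unit}
\end{equation}
Nothing else is assumed about its shape or its range. This framework leaves out the
rescattering of $X$ and intermediate states in which a proton is excited. We integrate
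over the transverse momenta of the protons and take the acceptance to be azimuthally
symmetric.

For two linear polarizations at a relative angle $\varphi$, the elementary cross section
is $\hat\sigma(1+\eta\cos2\varphi)$, where
$\eta=(\hat\sigma_\parallel-\hat\sigma_\perp)/(\hat\sigma_\parallel+\hat\sigma_\perp)$.
A possible $\sin2\varphi$ term integrates to zero by reflection symmetry. We have
$\eta=1$ for a scalar, $\eta=-1$ for a pseudoscalar and $\eta=0$ for massless lepton
pairs \cite{Godunov}. Summing over the polarizations (\ref{diag}) and writing
$L_i=L(x_i)$, the survival factor at given $x_1$ and $x_2$ is
\begin{equation}
S^2=1-\frac{D_0+\eta D_2}{L_1L_2},
\label{S2}
\end{equation}
with
\begin{equation}
\begin{split}
D_0&=\frac1{\pi^2}\int d^2b_1d^2b_2\;n_1n_2\,G(|\vec b_1-\vec b_2|),\\
D_2&=\frac1{\pi^2}\int d^2b_1d^2b_2\;h_1h_2\cos2\varphi\;G(|\vec b_1-\vec b_2|).
\end{split}
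\end{equation}
Here $\varphi$ is the angle between $\vec b_1$ and $\vec b_2$. For a chosen profile,
equations (\ref{nb}) and (\ref{S2}) give the survival factor with all proton spin
effects included. We now bound it for all profiles at once.

We start with $D_0$. Riesz's rearrangement inequality (\cite{LL}, Theorem 3.7) states
that, for non-negative functions vanishing at infinity, such an integral does not
decrease when $n_1$, $n_2$ and $G$ are replaced by their radially decreasing
rearrangements $n_1^*$, $n_2^*$ and $G^*$. A radially decreasing function is a positive
superposition of indicator functions of centered discs, and the convolution of two such
functions is again radially decreasing. This applies to the convolution of $G^*$ with
$n_2^*$, which multiplies $n_1^*$. By (\ref{conc}), $n_1^*$ has no more weight than
$\nu_{x_1}$ in any centered disc, so replacing it by $\nu_{x_1}$ cannot decrease the
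integral. In the same way, we replace $n_2^*$ by $\nu_{x_2}$. Then $G^*$ multiplies the
radially decreasing convolution of $\nu_{x_1}$ and $\nu_{x_2}$. By (\ref{unit}) and the
bathtub principle, the result is largest for a black disc of radius $R$:
\begin{equation}
D_0\le\frac1{\pi^2}\int_{|\vec b_1-\vec b_2|<R}d^2b_1d^2b_2\;
\nu_{x_1}(b_1)\,\nu_{x_2}(b_2).
\label{riesz}
\end{equation}

This integral can be done exactly. Let $I(c,d)$ be its value when the two distributions
are $1/(b_1^2+c^2)$ and $1/(b_2^2+d^2)$. With a Feynman parameter $t$, followed by the
substitution $t/(1-t)=(d/c)e^{\xi}$,
\[
I(c,d)=\int_0^1\frac{dt}{t(1-t)}\ln\Big[1+\frac{t(1-t)R^2}{tc^2+(1-t)d^2}\Big]
=\int_{-\infty}^\infty d\xi\,\ln\frac{\cosh\xi+\cosh\vartheta}{\cosh\xi+\cosh\vartheta_0},
\]
where $\cosh\vartheta=(R^2+c^2+d^2)/2cd$ and $\vartheta_0=|\ln(d/c)|$. The derivative of
the last integral with respect to $\vartheta$ is $2\vartheta$. Hence
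\begin{equation}
I(c,d)={\rm arccosh}^2\frac{R^2+c^2+d^2}{2cd}-\ln^2\frac dc .
\end{equation}
With an index $i$ standing for $x_i$, and $g_i=1-x_i$, we arrive at
\begin{equation}
\begin{split}
D_0\le\bar D={}&w_1w_2+w_1g_2\,\ell_2(R)+w_2g_1\,\ell_1(R)\\
&+g_1g_2\big[I(c_1,c_2)-I(c_1,d_2)-I(d_1,c_2)+I(d_1,d_2)\big].
\end{split}
\label{Dbar}
\end{equation}

We can also obtain a bound that does not depend on $x_{1,2}$. Suppose that
$\zeta(x)\le\beta x$. For the dipole, we use $(1+z)^{-4}\le(1+4z)^{-1}$,
$\ln(1+z^2)\le z$ and $Q_0\ge xm$ to get
\[
\zeta(x)\le\frac{\mu^2x^2}{2}\ln\Big(1+\frac{\Lambda^2}{4Q_0^2}\Big)
\le\frac{\mu^2\Lambda}{4m}\,x,
\]
so that $\beta=1.76$ is allowed. Since $\ell_x(r)\le\ln(1+r^2/c^2)$, equation
(\ref{conc}) remains true when $\nu_x$ is replaced by
$(1-x)\nu_0+\pi\beta x\,\delta^2(\vec b)$, where
$\nu_0=\pi w\,\delta^2(\vec b)+1/(b^2+c^2)$. The same argument then gives
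\begin{equation}
D_0\le g_1g_2C_0+\beta\Phi\,(g_1x_2+g_2x_1)+\beta^2x_1x_2,
\label{D0}
\end{equation}
with $\Phi=\ln[(R^2+c^2)/a^2]$ and
\begin{equation}
C_0=w^2+2w\ln\Big(1+\frac{R^2}{c^2}\Big)+4\,{\rm arcsinh}^2\frac{R}{2c}.
\label{C0}
\end{equation}

For the polarization term, $|h|\le n$ gives at once $|D_2|\le D_0$, but we can do
better. Let $Z(b)=(bE)^2$, which vanishes at infinity and is set to zero at the origin.
By (\ref{Erep}), $Z$ is an average of products of an increasing and a decreasing
function of $b$, both with values in $[0,1]$. Its total variation is therefore at most
$2$. We write $E^2(b)=\int dZ(r)\,\Theta(b-r)/b^2$ and use
\[
\int d^2b\;e^{-i\vec k\cdot\vec b}\,e^{2i\phi_b}\,\frac{\Theta(b-r)}{b^2}
=-\pi e^{2i\phi_k}\,\frac{2J_1(kr)}{kr},
\]
which is the classical formula for the Beurling transform of a disc. The last factor is
the Fourier transform of a uniform disc of radius $r$ and unit weight. The phases cancel
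between the two photons, and we get
\[
\frac1{\pi^2}\int d^2b_1d^2b_2\,E_1^2E_2^2\cos2\varphi\;G
=\int dZ_1(r_1)\,dZ_2(r_2)\,\bar G(r_1,r_2),
\]
where $\bar G\in[0,1]$ is the average of $G(|\vec b_1-\vec b_2|)$ over the two discs.
Because $\int dZ=0$, we may subtract $1/2$ from $\bar G$. The modulus of this integral
is then at most $\frac12\times2\times2=2$.

The other terms of $D_2$ contain at least one factor $\tilde h$, which we bound with
$|\tilde h|\le\tilde n$ and (\ref{rest}). When the other factor is $E^2$, we apply
(\ref{concE}) with $\chi$ a translate of $G$, which gives at most $\Phi-\rho$. With
$\rho_i=g_i\rho+\beta x_i$, the sum is
\begin{equation}
\begin{split}
|D_2|&\le2g_1g_2+(g_1\rho_2+g_2\rho_1)(\Phi-\rho)+\rho_1\rho_2\\
&=g_1g_2C_2+\beta\Phi\,(g_1x_2+g_2x_1)+\beta^2x_1x_2,
\end{split}
\label{D2}
\end{equation}
where $C_2=2+\rho\,(2\Phi-\rho)$.

The right-hand sides of (\ref{D0}) and (\ref{D2}) are linear in each $x_i$. Any positive
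combination of them is thus largest at a corner of the unit square. Provided that
$\beta\le\Phi$ and $\beta\Phi\le\min[C_0,(C_0+C_2)/2]$, this corner is $x_1=x_2=0$ for
all $|\eta|\le1$. We conclude that, for all photon energies, all final states and all
profiles obeying (\ref{unit}),
\begin{equation}
\boxed{\;S^2\ \ge\ 1-\frac{C_0+|\eta|\,C_2}{L(x_1)\,L(x_2)}\;}
\label{main}
\end{equation}

At $\sqrt s=13$ TeV we take $\sigma_{inel}=80$ mb \cite{TOTEM13}, which gives
$R^2=65.4$ GeV$^{-2}$, $\Phi=2.40$, $C_0=6.27$ and $C_2=2.85$. At $7$ TeV we take
$73$ mb \cite{TOTEM7}, which gives $\Phi=2.33$, $C_0=5.93$ and $C_2=2.83$. The
conditions on $\beta$ hold in both cases. The inputs have a mild effect. An additional
millibarn raises $C_0$ by $0.05$, and the choice $\Lambda^2=0.66$ GeV$^2$ of
\cite{libepa} lowers it from $6.27$ to $5.88$.

Some values are collected in table \ref{tab1}. For a $125$ GeV scalar at zero rapidity,
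no profile can bring the survival factor below $0.79$. The bounds hold at all masses,
but they weaken as $L_1L_2$ decreases, and they cease to be useful between $1$ and
$2$ TeV. For comparison, the {\sc SuperChic} cross sections of \cite{Chang}, obtained
for $\eta=0$ with cuts on the tagged protons, correspond to survival factors of about
$0.74$ at $500$ GeV and $0.57$ at $1$ TeV.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
$W$ (GeV) & $L$ & $\bar D$ & $S^2$ for $\eta=0$ & $S^2$ for any $\eta$\\
\hline
20   & 10.31 & 6.24 & $\ge0.94$ & $\ge0.91$\\
40   & 8.91  & 6.21 & $\ge0.92$ & $\ge0.88$\\
125  & 6.59  & 6.03 & $\ge0.86$ & $\ge0.79$\\
200  & 5.63  & 5.85 & $\ge0.81$ & $\ge0.71$\\
500  & 3.76  & 4.99 & $\ge0.64$ & $\ge0.35$\\
1000 & 2.41  & 3.62 & $\ge0.37$ & --\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the survival factor at $\sqrt s=13$ TeV and zero rapidity, for
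any profile with $\sigma_{inel}=80$ mb. The fourth column follows from (\ref{Dbar}) and
the fifth from (\ref{main}).}
\label{tab1}
\end{table}

The form of (\ref{main}) cannot be improved. As $x\rightarrow0$, the function $E^2$
tends to $E_0^2=q(b^2)^2/b^2$, and it never exceeds this limit, by (\ref{cheb}).
Moreover, $\tilde n$ and $\tilde h$ converge in the mean, by Parseval's theorem. Equation
(\ref{concE}) ensures that the limiting integrals are finite. By dominated convergence,
$D_0$ and $D_2$ therefore tend to constants for each profile, so that $1-S^2$ falls like
$1/(L_1L_2)$. This makes precise the logarithmic suppression of absorption familiar from
\cite{Cahn,KMOR}. In contrast, the cuts on $b_1$ and $b_2$ used in \cite{DS} remove a
fraction of order $1/L_1+1/L_2$. At small $x$, no profile with a finite $\sigma_{inel}$
can produce such a loss.

The constant $C_0$ is itself optimal in the limit of large $R$. To see this, take a black
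disc and let $n_0$ be the limit of $n$ at $x=0$. By (\ref{qint}), the difference
$\Delta=n_0-\nu_0$ has zero integral, and for the dipole it falls like $b^{-4}$. Let
$N(\vec b)$ be the integral of $\nu_0$ over the disc of radius $R$ centered at $\vec b$.
Then
\[
\pi^2(D_0-C_0)=2\int d^2b\;\Delta\,[N(\vec b)-N(0)]
+\int_{|\vec b_1-\vec b_2|<R}d^2b_1d^2b_2\;\Delta(b_1)\Delta(b_2).
\]
The disc centered at $\vec b$ contains the centered disc of radius $R-b$ when $b<R$. It
follows that $N(0)-N(\vec b)$ lies between $0$ and $\pi[w+2\ln(1+b/c)]$, and that it
vanishes at fixed $b$ as $R\rightarrow\infty$. Both terms thus tend to zero by dominated
convergence. In this limit, the black disc saturates the bound, with
$D_0=C_0+o(1)=\ln^2(R^2/a^2)+o(1)$.

We can now turn to the measurements. When (\ref{main}) is inserted in (\ref{epa}), the
fluxes cancel, and we obtain a bound on the absorbed cross section itself. For lepton
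pairs at leading order, with the lepton mass neglected,
\begin{equation}
\sigma_0-\sigma\le C_0\,\Sigma,\qquad
\Sigma=\frac{\alpha^4}{\pi}\int dy_+dy_-\frac{dp_T^2}{p_T^4}\,
\frac{\cosh(y_+-y_-)}{[1+\cosh(y_+-y_-)]^2},
\end{equation}
where $y_\pm$ are the lepton rapidities and the integral runs over the fiducial region.
For $|y_\pm|<Y$, $p_T>p$ and $W<W_1$, this integral is
\[
\Omega(p,W_1)=2\int_0^{\xi_1}d\xi\,(Y-\xi)(1+\tanh^2\xi)
\Big[\frac1{p^2\cosh^2\xi}-\frac4{W_1^2}\Big],
\]
with $\xi_1=\min[Y,{\rm arccosh}(W_1/2p)]$. It is elementary. In particular,
$\Omega(p,\infty)=(8\ln\cosh Y-\tanh^2Y)/3p^2$.

Both ATLAS measurements of muon pairs have $Y=2.4$. At $7$ TeV \cite{ATLAS7}, the cuts
are $p_T>10$ GeV and $W>20$ GeV. In GeV units, we need $\Omega(10,\infty)=0.0425$, which
gives $\Sigma=0.01494$ pb. At $13$ TeV \cite{ATLAS13}, the cuts are $p_T>6$ GeV for
$12<W<30$ GeV and $p_T>10$ GeV for $30<W<70$ GeV. We need
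$\Omega(6,30)+\Omega(10,70)-\Omega(10,30)=0.0843+0.0360-0.0147$, which gives
$\Sigma=0.0371$ pb. The resulting bounds are shown in table \ref{tab2}.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline\hline
 & $7$ TeV & $13$ TeV\\
\hline
Prediction without absorption, $\sigma_0$ & $0.798$ & $3.58$\\
ATLAS measurement & $0.628\pm0.038$ & $3.12\pm0.16$\\
Difference & $0.170\pm0.038$ & $0.46\pm0.16$\\
Absorbed in {\sc SuperChic} & $0.056$ & $0.15$\\
Absorbed for any profile (this paper) & $\le0.089$ & $\le0.233$\\
\hline\hline
\end{tabular}
\caption{Fiducial cross sections in pb for $pp(\gamma\gamma)\rightarrow pp\mu^+\mu^-$.
The first four rows are taken or derived from table 2 of \cite{HKR}, which uses a fit to
the measured form factors. The last row uses the dipole form factors.}
\label{tab2}
\end{table}

The bound is not far from realistic values, since the absorption found with
{\sc SuperChic} already reaches about $63\%$ of it at both energies. On the other hand,
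it covers only about half of the difference between the EPA and the data. The remainder
is $2.1$ experimental standard deviations at $7$ TeV and $1.4$ at $13$ TeV. To reach the
central values, we would need $C_0\ge11.3$ and $C_0\ge12.3$ respectively, whereas
(\ref{C0}) gives only $11.2$ for $\sigma_{inel}=220$ mb. This extends the conclusion of
\cite{HKR} from the models tried there to all profiles. If the remainder is not a
fluctuation, it must come from effects outside this framework, such as the QED radiation
studied in \cite{Sherpa}. Finally, the correction of \cite{DS} lowers the $13$ TeV
prediction from $3.56$ pb to $3.06$ pb \cite{ATLAS13}. This is more than twice the
largest possible absorption, so its agreement with the data cannot be attributed to
proton-proton rescattering.

\section{Conclusion}

We have derived the distribution of equivalent photons around a proton in impact
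parameter space, including the helicity flip, the recoil and the photon polarization. It
is a sum of four squares, which integrates exactly to the standard spectrum and does not
vanish at the center of the proton. For dipole form factors it is given by Bessel
functions, and it can be used directly in existing impact parameter calculations.

We have then shown that, for elastic rescattering and a Dirac form factor of the form
(\ref{gauss}), the inelastic cross section alone limits the survival factor from below.
The bound (\ref{main}) has the exact dependence on the photon energies at small $x$, and
its unpolarized coefficient is optimal for large interaction radii. At LHC energies it
is a bound and not an estimate, and it is most restrictive for masses up to a few
hundred GeV. For the ATLAS muon pair measurements, absorption can remove at most
$0.089$ pb at $7$ TeV and $0.233$ pb at $13$ TeV, whatever the shape of the profile.

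\end{document}
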